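\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\PP{\mathcal P}
\def\QQ{\mathcal Q}
\def\Per{\mathrm{Per}}
\def\one{\mathbf 1}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\allowdisplaybreaks[1]

\begin{document}
\title{Periodic expansion of rational numbers by Salem numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schmidt's conjecture predicts that rational numbers have eventually periodic expansions in every Salem base $\beta$.
We find a set of primes of positive density such that any finitely many rationals, with denominators composed of these primes,
have eventually periodic expansions in base $\beta^m$ for a set of $m$ of positive lower density.
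For quartic $\beta$ we obtain this for every prime power denominator.
We also disprove a conjecture of Akiyama and Hichri on the discretized rotation in dimension $4$.
\end{abstract}

For a real number $\beta>1$, consider R\'enyi's map \cite{Renyi}
$$
T_\beta(x)=\beta x-\lfloor \beta x\rfloor ,\qquad x\in[0,1).
$$
The digits $a_i=\lfloor \beta T_\beta^{i-1}(x)\rfloor$ form the greedy expansion $x=\sum_{i\ge1}a_i\beta^{-i}$.
We write $d_\beta(x)=a_1a_2\dots$, and we let $\Per(\beta)$ be the set of $x$ for which this word is eventually periodic.
Equivalently, $\Per(\beta)$ consists of the points with finite $T_\beta$-orbit.
When the orbit of $\beta-\lfloor\beta\rfloor$ is finite, $\beta$ is called a Parry number \cite{Parry}.

Suppose that $\beta>1$ is an algebraic integer whose other conjugates lie in the closed unit disc.
It is a Pisot number if none of them is on the unit circle, and a Salem number otherwise.
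Bertrand \cite{Bertrand} and Schmidt \cite{Schmidt} proved $\Per(\beta)=\Q(\beta)\cap[0,1)$ for Pisot numbers.
Schmidt also proved that $\Q\cap[0,1)\subset\Per(\beta)$ forces $\beta$ to be a Pisot or a Salem number,
and he conjectured that the Pisot equality holds for Salem numbers too.
This has been neither proved nor disproved for any Salem number.
Periodic representations do exist if one gives up the greedy rule and enlarges the alphabet, see V\'avra \cite{Vavra}.

The known results for the greedy rule are mostly about the expansion of one.
Boyd showed that quartic Salem numbers are Parry numbers \cite{Boyd4},
and gave a random walk model which casts doubt on the conjecture in higher degree \cite{Boyd6}.
Explicit families are treated by Hare and Orovec \cite{HO}.
The work closest to ours is that of Akiyama and Hichri \cite{AH}.
They proved that for every Salem number $\beta$, the power $\beta^m$ is a Parry number for a set of $m$ of positive lower density.

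In this paper we pass from the expansion of one to the rational numbers of Schmidt's theorem.
For a set $\PP$ of primes, let $\Z[1/\PP]$ be the ring of rationals whose denominators have all their prime factors in $\PP$.

\begin{thm}
\label{main}
For every Salem number $\beta$ there is a set $\PP$ of primes, of positive density among all primes, with the following property.
For every finite set $F\subset\Z[1/\PP]\cap[0,1)$,
\begin{equation}
\label{Dens}
\liminf_{M\to\infty}\frac{\mathrm{Card}\{m\in[1,M]\cap\Z\ |\ F\subset\Per(\beta^m)\}}{M}>0 .
\end{equation}
\end{thm}

Thus Schmidt's theorem has a converse once powers of the base are allowed.
The analogous statement for the expansion of one was deduced from \cite{AH} by Hare and Hichri \cite{HH}.

\begin{cor}
\label{Char}
For a real number $\beta>1$ the following are equivalent.
\begin{enumerate}
\item Some power of $\beta$ is a Pisot or a Salem number.
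\item There is a prime $\ell$ such that (\ref{Dens}) holds for every finite $F\subset\Z[1/\ell]\cap[0,1)$.
\item There is an integer $q\ge2$ such that $1/q\in\Per(\beta^m)$ for infinitely many $m$.
\end{enumerate}
\end{cor}

In degree $4$ no prime has to be excluded.

\begin{thm}
\label{main2}
Let $\beta$ be a quartic Salem number. Then (\ref{Dens}) holds for every prime $\ell$ and every finite $F\subset\Z[1/\ell]\cap[0,1)$.
It also holds for every finite $F\subset\Q\cap[0,1)$ in which each denominator is odd and is divisible by at most one prime congruent to $1$ or $3$ modulo $8$.
\end{thm}

If the base ranges over all Salem numbers of a given degree, then there is no restriction on denominators.

\begin{thm}
\label{main3}
Let $d\ge4$ be even and let $F\subset\Q\cap[0,1)$ be finite. There is a constant $c>0$ such that, for all large $X$,
a proportion at least $c$ of the Salem numbers $B\le X$ of degree $d$ satisfy $F\subset\Per(B)$.
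\end{thm}

In all these statements the base depends on $F$. They therefore fall short of Schmidt's conjecture, which remains open for each fixed base.
In the last section we give a counterexample to the conjecture of \cite{AH} that all orbits of the four dimensional discretized rotation are periodic.

\section{Preliminary}

We use the following standard facts, see \cite[\S1]{AH} and \cite{Smyth}.
A Salem number $\beta$ has degree $d=2n+2\ge4$, and its conjugates are $\beta_0^{\pm1},\dots,\beta_n^{\pm1}$,
where $\beta_0=\beta$ and $\beta_i=\exp(\theta_i\sqrt{-1})$ for $i\ge1$.
The numbers $1,\theta_1/\pi,\dots,\theta_n/\pi$ are linearly independent over $\Q$.
Hence the units $\beta_0,\dots,\beta_n$ are multiplicatively independent, and each $\beta^m$ is a Salem number of degree $d$.

Let $\QQ$ be the set of monic self-reciprocal real polynomials of degree $2n$ whose roots are simple, non-real and of modulus one.
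Its elements are the $t^nf(t+1/t)$, where $f$ is monic of degree $n$ with $n$ simple roots in $(-2,2)$.
So $\QQ$ is open in the affine space of monic self-reciprocal polynomials of degree $2n$.
The minimal polynomial of a Salem number $B$ of degree $d$ factors as
$$
P_B(t)=(1-Bt)(1-t/B)\,Q_B(t),\qquad Q_B\in\QQ .
$$

\begin{lem}
\label{Equi}
Let $\beta$ be a Salem number of degree $d$, let $U\subset\QQ$ be open and non-empty, and let $q,m_0$ be positive integers.
The integers $m$ with
$$
Q_{\beta^m}\in U,\qquad P_{\beta^m}\equiv P_{\beta^{m_0}}\pmod q
$$
have positive lower density. Moreover, some $m_0$ satisfies $P_{\beta^{m_0}}\equiv(1-t)^d\pmod q$.
\end{lem}

\begin{proof}
$P_{\beta^m}$ is the characteristic polynomial of $A^m$, where $A\in\mathrm{GL}_d(\Z)$ is the companion matrix of $P_\beta$.
Let $e$ be the order of $A$ modulo $q$. Then $P_{\beta^m}\bmod q$ depends only on $m\bmod e$, and $P_{\beta^e}\equiv(1-t)^d$.
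By Weyl's criterion, $(m\theta_1,\dots,m\theta_n)$ is uniformly distributed in $(\R/2\pi\Z)^n$ as $m$ runs through $m_0+e\N$.
Finally, the points $(\psi_i)$ with $\prod_i(1-2t\cos\psi_i+t^2)\in U$ form a non-empty open subset of this torus.
\end{proof}

We also need the bounded failure of Kummer theory. Write $\mu_M$ for the group of $M$-th roots of unity.

\begin{lem}[see Perucca and Sgobba \cite{PS}]
\label{Kummer}
Let $H$ be a number field and let $G\subset H^\times$ be a finitely generated torsion-free group of rank $r$. Then the integer
$$
M^r\big/\,[H(\mu_M,G^{1/M}):H(\mu_M)]
$$
is bounded independently of $M$.
\end{lem}

\section{Our strategy}

In \cite{AH}, the expansion of one in a large Salem base $B$ is controlled by the position of $Q_B$.
For a fraction with denominator $q$, the residue of $P_B$ modulo $q$ matters as well.

Let $x\in(0,1)$ with $qx\in\Z$, let $\Pi\in\Z[t]$, and let $U\subset\QQ$ be open and non-empty.
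A {\bf certificate} of length $N$ for $(x,\Pi,U)$ is a monic polynomial $K\in q^{-1}\Z[t]$ of degree $N-2n-1$, with $K(0)=x$, such that
\begin{itemize}
\item[(a)] $\Pi(t)K(t)-x(1-t^N)\in\Z[t]$;
\item[(b)] for every $Q\in U$, all $N$ coefficients of $QK$ lie in $(0,1]$.
\end{itemize}
Condition (b) is modelled on the inequalities of \cite[\S2]{AH}. Unlike the multipliers used there, $K$ is not self-reciprocal.

\begin{lem}
\label{Str}
Suppose that $(x,\Pi,U)$ has a certificate of length $N$, and let $V\subset U$ be compact.
Then every sufficiently large Salem number $B$ of degree $d$ with $Q_B\in V$ and $P_B\equiv\Pi\pmod q$ satisfies $T_B^{N+1}(x)=T_B(x)$.
\end{lem}

\begin{proof}
Write $Q_BK=\sum_{i=0}^{N-1}g_it^i$, so that $g_0=x$ and $g_{N-1}=1$.
By (b) and compactness, $1/B\le g_i\le1$ when $B$ is large. Hence the numbers
$$
x_0=x,\qquad x_i=g_i-\frac{g_{i-1}}B\quad(1\le i<N),\qquad x_N=x-\frac1B
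$$
lie in $[0,1)$. We have
\begin{align*}
P_BK&=(1-Bt)\Big(\sum_{i=0}^{N-1}x_it^i-\frac{t^N}B\Big)\\
&=x(1-t^N)+\sum_{i=1}^{N}(x_i-Bx_{i-1})t^i+t^{N+1}.
\end{align*}
Since $(P_B-\Pi)K\in\Z[t]$, condition (a) gives $x_i-Bx_{i-1}\in\Z$.
Thus $x_i=T_B^i(x)$ for $i\le N$. Finally $T_B(x_N)=T_B(x)$, because $Bx_N=Bx-1$.
\end{proof}

Combining Lemmas \ref{Equi} and \ref{Str}, with $V$ a closed ball, we get a

\begin{lem}
\label{Str2}
Let $\beta$ be a Salem number of degree $d$ and let $F\subset q^{-1}\Z\cap[0,1)$.
Suppose that, for one pair $(\Pi,U)$, each non-zero $x\in F$ has a certificate,
and that $P_{\beta^{m_0}}\equiv\Pi\pmod q$ for some $m_0\ge1$. Then (\ref{Dens}) holds.
\end{lem}

We use this in two ways.
In \S\ref{Proof1} we choose $\Pi$ so that there is a very short certificate, and then look for moduli for which $\Pi$ is attained by a power of $\beta$.
In \S\ref{Proof2} we take $\Pi=(1-t)^4$, which is attained for every modulus.
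The certificate is then not explicit, and comes from a boundedness theorem for a periodically forced discretized rotation.

\section{Proof of Theorem \ref{main}}
\label{Proof1}

Put $j=2$ if $d=6$ and $j=1$ otherwise, and set
\begin{equation}
\label{Pi}
N=d+j,\qquad \Pi_d(t)=\frac{1-t^N}{1-t^j}.
\end{equation}
This is a monic self-reciprocal polynomial of degree $d$, whose roots are the elements of $\mu_N\setminus\{\pm1\}$.

\begin{lem}
\label{Short}
For every $q\ge2$ there is a non-empty open set $U\subset\QQ$ such that $(x,\Pi_d,U)$ has a certificate of length $N$ for every $x\in q^{-1}\Z\cap(0,1)$.
\end{lem}

\begin{proof}
Take
$$
K(t)=x(1-t^j)+t^{j+1}.
$$
Its degree is $N-2n-1$, and (a) holds because $\Pi_dK=x(1-t^N)+t^{j+1}\Pi_d$. For (b), write
$$
Q(t)=\sum_{i=0}^{2n}(1+\eta_i)t^i,\qquad \eta_0=0,\quad\eta_{2n-i}=\eta_i ,
$$
and $QK=\sum g_it^i$. Since $1+t+\dots+t^{2n}\in\QQ$, we have $Q\in\QQ$ when the $\eta_i$ are small.
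It suffices to find one such $Q$ at which, for every $x$, each $g_i$ either lies in $(0,1)$ or equals $1$ identically in $Q$.
Let $\delta>0$ be small in terms of $q$ and $n$.

If $n=1$, then
$$
(g_i)=(x,\ x\eta_1,\ 1-x\eta_1,\ 1-x+\eta_1,\ 1),
$$
and we take $\eta_1=\delta$.

If $n=2$, then $g_3=g_7=1$ identically. Taking $\eta_1=0$ and $\eta_2=\delta$, we get
$$
(g_i)=(x,\ x,\ x\delta,\ 1,\ 1-x\delta,\ 1-x+\delta,\ 1-x,\ 1).
$$

If $n\ge3$, then $g_0=x$, $g_1=x\eta_1$, $g_{2n+1}=1-x+\eta_1$, $g_{2n+2}=1$, and
$$
g_i-1=x(\eta_i-\eta_{i-1})+\eta_{i-2}\qquad(2\le i\le2n).
$$
Take $\eta_1=\delta^2$, $\eta_2=-2\delta$, and $\eta_i=-3\delta$ for $3\le i\le2n-3$.
For $i=2,\,3,\,2n-1,\,2n$ the values of $g_i-1$ are
$$
-x(2\delta+\delta^2),\qquad -x\delta+\delta^2,\qquad x(2\delta+\delta^2)-3\delta,\qquad -x\delta^2-2\delta ,
$$
and for $4\le i\le2n-2$ we have $g_i-1\le x\delta-2\delta$. All these numbers are negative and $O(\delta)$.
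\end{proof}

For example, the Salem polynomial $t^4-9t^3-13t^2-9t+1$ is congruent to $\Pi_4$ modulo $2$, and its root $B\approx10.34$ has $d_B(1/2)=5(1,7,8,9,4)^\infty$.

\begin{lem}
\label{Primes}
Let $\beta$ be a Salem number of degree $d$. There is a set $\PP$ of primes of positive density such that,
for every $q$ composed of primes in $\PP$, some $m_0\ge1$ satisfies $P_{\beta^{m_0}}\equiv\Pi_d\pmod q$.
\end{lem}

\begin{proof}
List the roots of $\Pi_d$ as $\zeta_0^{\pm1},\dots,\zeta_n^{\pm1}$.
Apply Lemma \ref{Kummer} to $H=\Q(\beta_0,\dots,\beta_n)$ and $G=\langle\beta_0,\dots,\beta_n\rangle$,
and let $C$ be a common multiple of all the integers occurring there.
Put $M=CN$, choose $b_i$ with $b_i^M=\beta_i$, and let $E=H(\mu_M,b_0,\dots,b_n)$.
This is the splitting field of $P_\beta(t^M)$ over $\Q$.
The map $\sigma\mapsto(\sigma(b_i)/b_i)_i$ identifies $\mathrm{Gal}(E/H(\mu_M))$ with a subgroup of $\mu_M^{n+1}$ whose index divides $C$.
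This subgroup contains all $C$-th powers, so it contains $\mu_N^{n+1}$.
Hence some $\sigma$ fixes $H(\mu_M)$ and satisfies $\sigma(b_i)=\zeta_ib_i$ for all $i$.

Let $\PP_0$ be the set of primes $\ell\nmid M$, unramified in $E$, such that $\sigma$ is the Frobenius element of a prime $\mathfrak l$ of $E$ above $\ell$.
It has positive density by Chebotarev's theorem.
For $\ell\in\PP_0$ we have $\ell\equiv1\pmod M$ and $b_i^\ell\equiv\zeta_ib_i\pmod{\mathfrak l}$. As $b_i$ is a unit,
\begin{equation}
\label{Symbol}
\beta_i^{(\ell-1)/M}\equiv\zeta_i\pmod{\mathfrak l}\qquad(0\le i\le n).
\end{equation}

We need one exponent that serves several primes at once.
Write $(\ell-1)/M=h_\ell u_\ell$, where $h_\ell$ is composed of primes dividing $N$ and $u_\ell$ is coprime to $N$.
Each equation $h_\ell=h$ is a congruence condition on $\ell$, so the set $\{\ell\in\PP_0\ |\ h_\ell=h\}$ has a density.
By Dirichlet's theorem, the upper density of the primes with $h_\ell>Y$ tends to $0$ as $Y\to\infty$.
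Therefore $\PP=\{\ell\in\PP_0\ |\ h_\ell=h\}$ has positive density for some $h$.

Let $q$ be composed of primes in $\PP$, and put $m_0=hq\prod_{\ell\mid q}u_\ell$.
Suppose that $\ell^a$ exactly divides $q$, with $a\ge1$. Then $m_0=w(\ell-1)/M$, where $w$ is divisible by $\ell^a$ and coprime to $N$.
Raising (\ref{Symbol}) to the power $w$ gives
$$
\beta_i^{\pm m_0}\equiv\zeta_i^{\pm w}\pmod{\mathfrak l^a}.
$$
The map $\zeta\mapsto\zeta^w$ permutes $\mu_N\setminus\{\pm1\}$, so $P_{\beta^{m_0}}\equiv\Pi_d\pmod{\mathfrak l^a}$.
Both polynomials have integer coefficients and $\mathfrak l^a\cap\Z=\ell^a\Z$. This proves the lemma.
\end{proof}

Theorem \ref{main} follows from Lemmas \ref{Str2}, \ref{Short} and \ref{Primes}, applied to a common denominator $q\ge2$ of $F$ composed of primes in $\PP$.
The expansions obtained have preperiod at most $1$ and period dividing $N\le d+2$, however large $q$ is.
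\qed

\section{Proof of Theorem \ref{main2}}
\label{Proof2}

Now $n=1$, and $\QQ$ consists of the polynomials $1+\lambda t+t^2$ with $|\lambda|<2$.
Let $x\in(0,1)$ have exact denominator $q$, which is either odd or a power of $2$.
Put $\lambda_0=0$ in the first case and $\lambda_0=1$ in the second. Set
$$
L=q\gcd(q,6),\qquad r_s=x\,\frac{s^3-s}6,\qquad u_s=r_{s+1}+\lambda_0r_s+r_{s-1}\qquad(s\in\Z).
$$
Modulo $1$, both sequences have period $L$. We call $s$ a {\bf tie} if $u_s\in\Z$, and we put $\tau_s=1$ for ties and $\tau_s=0$ otherwise.
Let $c$ be the number of ties modulo $L$.

If $q$ is odd, then $u_s=xs(s^2+2)/3$, and $s$ is a tie exactly when $L\mid s(s^2+2)$.
The roots of $s(s^2+2)$ modulo an odd prime $\ell$ are simple. There are three of them if $\ell\equiv1,3\pmod8$, and one otherwise.
So $c\in\{1,3\}$ for the odd denominators allowed in Theorem \ref{main2}, which include all odd prime powers.
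If $q$ is a power of $2$, then $u_s=xs(s^2+1)/2$, and the ties are the multiples of $L=2q$.

Define $(k_s)_{s\in\Z}$ by $k_0=k_1=0$ and
\begin{equation}
\label{Forced}
k_{s+1}+\lambda_0k_s+k_{s-1}=\{u_s\}+\tau_s\,\one[k_s\le0].
\end{equation}
Here $\{\cdot\}$ is the fractional part, and $\one[\cdot]$ is $1$ if the condition holds and $0$ otherwise.
Since $r_0=r_1=0$, induction gives $k_s\in r_s+\Z$.

\begin{lem}
\label{Reduce}
If $(k_s)_{s\ge0}$ is bounded, then there is $\delta>0$ such that $(x,(1-t)^4,U)$ has a certificate, where
$U=\{1+\lambda t+t^2\ |\ \lambda_0<\lambda<\lambda_0+\delta\}$.
\end{lem}

\begin{proof}
The triples $(s\bmod L,k_s,k_{s+1})$ with $s\ge0$ take finitely many values, and (\ref{Forced}) can be solved in both directions of time.
So $(k_s)_{s\in\Z}$ is purely periodic, with a period $N$ divisible by $L$.
From (\ref{Forced}) we get $k_2=x$ and $k_{N-1}=k_{-1}=1$. Thus
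$$
K(t)=\sum_{s=2}^{N-1}k_st^{s-2}\in q^{-1}\Z[t]
$$
is monic of degree $N-3$ and has $K(0)=x$.
Since $\sum_{s\ge2}r_st^{s-2}=x/(1-t)^4$ and $k_N=k_{N+1}=0$, we have $K\equiv x(1-t^N)/(1-t)^4$ modulo $\Z[[t]]$. This gives (a).

Let $h_s$ be the right side of (\ref{Forced}).
The coefficients of $(1+\lambda t+t^2)K$ are $h_s+(\lambda-\lambda_0)k_s$ for $1\le s\le N$.
We have $h_s\in[0,1)$ when $k_s>0$, and $h_s\in(0,1]$ when $k_s\le0$. So (b) holds for small $\lambda-\lambda_0>0$.
\end{proof}

Each set $F$ in Theorem \ref{main2} uses a single value of $\lambda_0$, so one $U$ serves all its non-zero elements.
By Lemma \ref{Str2} and the last assertion of Lemma \ref{Equi}, it remains to prove that $(k_s)_{s\ge0}$ is bounded.
This is done in the next two propositions.

For $\lambda_0=0$, a large orbit, seen in a rotating frame, travels around a square, and the size of the square can change at each corner.
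This picture is familiar from the study of the unforced limit $\lambda\to0$ by Reeve-Black and Vivaldi \cite{RV}.
We show that the changes cancel.

\begin{prop}
\label{Odd}
If $q$ is odd and $c\in\{1,3\}$, then $(k_s)_{s\ge0}$ is bounded.
\end{prop}

\begin{proof}
Suppose not. The implied constants below depend only on $x$.

\medskip
\noindent{\it Step 1. The rotating frame.}
As $L$ is odd, $\pm\sqrt{-1}\notin\mu_L$. Hence there is an $L$-periodic real sequence $(p_s)$ with $p_{s+1}+p_{s-1}=\{u_s\}+\tau_s/2$.
Put $\kappa_s=k_s-p_s$ and $C=\max|p_s|$. Note that $\kappa_s\bmod1$ has period $L$.
Let $\chi$ be the non-trivial character modulo $4$. For integers $m,s$ with $s+m$ odd, put
$$
y^{(m)}_s=\chi(s+m)\kappa_s,\qquad
\rho^{(m)}_s(y)=\chi(s+m)\Big(1-2\cdot\one\big[\chi(s+m)y+p_s\le0\big]\Big).
$$
The function $\rho^{(m)}_s:\R\to\{\pm1\}$ is non-decreasing, and it equals the sign of $y$ for $|y|>C$.
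We have $y^{(m+2)}=-y^{(m)}$, and (\ref{Forced}) becomes
\begin{equation}
\label{Frame}
y^{(m+1)}_{s+1}-y^{(m+1)}_{s-1}=\tfrac12\tau_s\,\rho^{(m)}_s\big(y^{(m)}_s\big)\qquad(s+m\text{ odd}).
\end{equation}

Define $\alpha_s$ for odd $s$ by $\alpha_1=\kappa_1$ and $\alpha_{s+2}-\alpha_s=\tau_{s+1}/2$.
An interval of length $2L$ with odd end points contains exactly $c$ even ties. Together with (\ref{Frame}) this gives
\begin{equation}
\label{Alpha}
\alpha_{s+2L}=\alpha_s+c/2,\qquad \alpha_s\equiv\chi(s)\kappa_s\pmod1 .
\end{equation}
Choose $L_*=\pm L$ with $L_*\equiv1\pmod4$. By (\ref{Frame}), on any time interval where $y^{(m-1)}>C$ we have
\begin{equation}
\label{Strand}
y^{(m)}_s=\alpha_{s+mL_*}+U_m
\end{equation}
with a constant $U_m$. This constant is an integer, by (\ref{Alpha}) and the periodicity of $\kappa_s\bmod 1$.

\medskip
\noindent{\it Step 2. Turning a corner.}
Say that the orbit is in {\it stage $m$} as long as $y^{(m-1)}>C$ and $y^{(m)}<-C$, the two conditions being read at consecutive times.
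Since $y^{(m-2)}=-y^{(m)}$, formula (\ref{Strand}) then holds for both $m-1$ and $m$.
Put $A_m=U_{m-1}-U_m$. Throughout the stage, $|\kappa_s|+|\kappa_{s+1}|=A_m+O(1)$.

Suppose that $A_m$ is large. Then $y^{(m)}$ increases by $c$ every $4L$ steps, and it passes through $[-C,C]$ in $O(1)$ steps.
During this passage $y^{(m-1)}=A_m+O(1)>C$, so (\ref{Strand}) remains valid for $m$ with the same $U_m$.
After the passage the orbit is in stage $m+1$.

An unbounded orbit does visit stages with arbitrarily large $A_m$.
Indeed, if $|\kappa_s|$ is large, choose $m$ so that $y^{(m-1)}_s$ is large and positive.
Either the orbit is in stage $m$, or $y^{(m)}\ge-C$ and it is in stage $m+1$ after $O(1)$ steps.

We compute $U_{m+1}$, first for $m=0$. Write $\rho_s=\rho_s^{(0)}$.
Take even times $a<b$ in stage $0$ and in the following stage $1$.
Then $y^{(1)}_a=-\alpha_{a-L_*}-U_{-1}$ and $y^{(1)}_b=\alpha_{b+L_*}+U_1$.
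Summing (\ref{Frame}), we obtain $U_1+U_{-1}=\Phi(U_0)$, where
$$
\Phi(U)=\frac12\sum_{\substack{a<s<b\\ s\text{ odd}}}\tau_s\,\rho_s(\alpha_s+U)-\alpha_{a-L_*}-\alpha_{b+L_*}.
$$
By the definition of $\alpha$, this expression does not change when $a$ is decreased or $b$ is increased by $2$,
provided that $\rho_s(\alpha_s+U)$ is $-1$ for $s<a$ and $+1$ for $s>b$.
Taking $b=-a=4LJ$ with $J$ large, we may therefore define, for every $U\in\Z$,
\begin{equation}
\label{Phi}
\Phi(U)=\frac12\sum_{\substack{|s|<4LJ\\ s\text{ odd}}}\tau_s\,\rho_s(\alpha_s+U)-2\alpha_L+\frac c2 .
\end{equation}
Since $\rho^{(m)}_s=\rho_{s+mL_*}$ and $\tau_s=\tau_{s+mL_*}$, the change of time $s\mapsto s+mL_*$ reduces any $m$ to the case $m=0$.
Hence, as long as $A_m$ is large,
\begin{equation}
\label{Standard}
U_{m+1}+U_{m-1}=\Phi(U_m).
\end{equation}
Put $\varphi(U)=\Phi(U)-2U$. Then (\ref{Standard}) reads $A_{m+1}=A_m-\varphi(U_m)$.

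\medskip
\noindent{\it Step 3. The function $\varphi$.}
We claim that $\varphi$ is integer valued and that
\begin{equation}
\label{Kick}
\varphi(U+1)-\varphi(U)\ge-2,\qquad \varphi(U+c)=\varphi(U),\qquad \sum_{U=0}^{c-1}\varphi(U)=0 .
\end{equation}
By (\ref{Phi}) the increments of $\Phi$ are non-negative integers, and by (\ref{Standard}) one of its values is an integer.
Replacing $U$ by $U+c$ amounts to moving the range of summation in (\ref{Phi}) by $4L$.
This exchanges $2c$ terms $-1$ for $2c$ terms $+1$, so $\Phi(U+c)=\Phi(U)+2c$.
Only the last assertion of (\ref{Kick}) is left.

Let $s_1,\dots,s_c$ be the odd ties in $(0,2L)$.
The ties in (\ref{Phi}) are $s_i+4Lj$ and $s_i+2L+4Lj$ with $-J\le j<J$.
We have $\rho_{s+4L}=\rho_s$ and $\rho_{s+2L}(y)=-\rho_s(-y)$.
So the ties belonging to $s_i$ contribute to $\sum_{U=0}^{c-1}\Phi(U)$ the amount
$$
\frac12\sum_{e=-cJ}^{cJ-1}\Big(\rho_{s_i}(\alpha_{s_i}+e)-\rho_{s_i}\big(-\alpha_{s_i}-e-\tfrac c2\big)\Big).
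$$
The second set of arguments is the first one moved to the left by $D_i=2\alpha_{s_i}-1+c/2$.
This is an integer, because $\alpha_s+\alpha_{s+2L}\in\Z$ by (\ref{Alpha}).
Hence the contribution equals $D_i$, and
$$
\sum_{U=0}^{c-1}\Phi(U)=c(c-1)+2\sum_{i=1}^c(\alpha_{s_i}-\alpha_L).
$$
The even ties in $(0,2L)$ are among the numbers $s_j\pm L$. Counting those between $L$ and $s_i$, we find
$$
2(\alpha_{s_i}-\alpha_L)=\sum_{j=1}^c\big(\one[s_i-s_j>L]-\one[s_j-s_i>L]\big).
$$
The summand is antisymmetric in $i$ and $j$, so the sum over $i$ vanishes.
As $\sum_{U=0}^{c-1}2U=c(c-1)$, this proves (\ref{Kick}).

\medskip
\noindent{\it Step 4. Cancellation.}
If $c=1$, then $\varphi=0$.
Let $c=3$. Then $\varphi$ has a zero.
Otherwise one of its three values has modulus at least $2$ and the other two have the opposite sign,
so that $\varphi$ drops by at least $3$ at some step, contrary to (\ref{Kick}).
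Let $\varphi(U_*)=0$. By (\ref{Kick}), $\varphi(U_*\pm1)=\pm\nu$ with $\nu\in\{-2,-1,0,1\}$.
If $\nu=0$, then again $\varphi=0$. Otherwise $V_m=U_m-U_*$ satisfies
$$
V_{m+1}+V_{m-1}\equiv(2+\nu)V_m\pmod3,
$$
and $2+\nu$ is congruent to $0$ or $1$.
Accordingly $V_{m+2}\equiv-V_m$ or $V_{m+3}\equiv-V_m\pmod 3$.
Therefore $\varphi(U_{m+2})=-\varphi(U_m)$ or $\varphi(U_{m+3})=-\varphi(U_m)$, respectively.

In every case, the sums of consecutive values $\varphi(U_m)$ along a solution of (\ref{Standard}) are bounded by an absolute constant.
Start from a stage in which $A_m$ is sufficiently large.
By induction, all later $A_m$ stay within $O(1)$ of this value, and Step 2 applies for ever.
Thus $\kappa_s$ is bounded for $s\ge0$, a contradiction.
\end{proof}

For powers of $2$ we reduce to a two-valued feedback recurrence, of the kind studied in \cite{CGMM}, and exhibit a first integral.

\begin{prop}
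\label{Even}
If $q$ is a power of $2$, then $(k_s)_{s\ge0}$ is bounded.
\end{prop}

\begin{proof}
Since $3\nmid L$, the polynomial $1+t+t^2$ divides $1+t^L+t^{2L}$.
The middle coefficient $\sigma$ of the quotient is the coefficient of $t^{L-1}$ in $1/(1+t+t^2)=1-t+t^3-t^4+\cdots$, so $\sigma=\pm1$.
Put $z_j=k_{jL}\in\Z$. Combine the equations (\ref{Forced}) for $|s-jL|<L$, using the coefficients of the quotient as weights.
The only tie in this range is $jL$. So there is a constant $b$ with
\begin{equation}
\label{Relay}
z_{j+1}+z_j+z_{j-1}=b-\sigma e_j,\qquad e_j=\one[z_j>0].
\end{equation}
Thus $z_{j+3}-z_j=\sigma(e_{j+1}-e_{j+2})\in\{0,\pm1\}$. Write $z^+=\max(z,0)$.
The difference $z_{j+3}^+-z_j^+$ equals $e_{j+3}$ if $z_{j+3}=z_j+1$, and $-e_j$ if $z_{j+3}=z_j-1$. Hence
$$
z_{j+3}^+-z_j^+=
\begin{cases}
e_{j+1}(1-e_{j+2})e_{j+3}-e_j(1-e_{j+1})e_{j+2}&(\sigma=1),\\
(1-e_{j+1})e_{j+2}e_{j+3}-e_je_{j+1}(1-e_{j+2})&(\sigma=-1).
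\end{cases}
$$
In both cases the right side is $W_{j+1}-W_j$, where
$$
W_j=
\begin{cases}
e_j(1-e_{j+1})e_{j+2}&(\sigma=1),\\
e_je_{j+1}+e_{j+1}e_{j+2}-e_je_{j+1}e_{j+2}&(\sigma=-1).
\end{cases}
$$
So $z_j^++z_{j+1}^++z_{j+2}^+-W_j$ is constant, and $(z_j)$ is bounded above. By (\ref{Relay}) it is bounded below too.
As $3\nmid L$, equation (\ref{Forced}) gives $z_{j+1}=\pm k_{jL+1}+O(|z_j|+1)$.
Hence the pairs $(k_{jL},k_{jL+1})$ are bounded, and so is the whole sequence.
\end{proof}

This completes the proof of Theorem \ref{main2}.
\qed

\begin{rem}
Steps 1--3 of the proof of Proposition \ref{Odd} are valid for every odd $q$, but Step 4 uses $c\le3$.
For $c\ge9$ we cannot exclude a solution of (\ref{Standard}) along which $\varphi$ has non-zero mean.
We do not know whether Theorem \ref{main2} holds for all denominators.
\end{rem}

\section{Proof of Theorem \ref{main3}}

A Salem number $B\le X$ of degree $d=2n+2$ is determined by the monic polynomial $R\in\Z[y]$ of degree $n+1$ with $P_B(t)=t^{n+1}R(t+1/t)$.
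The coefficients of $R$ are $O(X)$, so there are $O(X^{n+1})$ such numbers.

Let $q\ge2$ be a common denominator of $F$, and take $U$ from Lemma \ref{Short}.
The polynomials $Q$ vanishing at a root of unity of degree at most $d$ lie on finitely many hyperplanes.
Choose a closed ball $V\subset U$ that avoids them, and write its center as $t^nf_0(t+1/t)$.

Let $f$ run over a small fixed ball around $f_0/2$ in the space of real polynomials of degree at most $n$, and put $R(y)=y^{n+1}-Xf(y)$.
For large $X$, the polynomial $R$ has $n$ simple real roots close to those of $f_0$, and its last root lies in $(X/4,3X/4)$.
Therefore
$$
P(t):=t^{n+1}R(t+1/t)=(1-Bt)(1-t/B)Q(t),\qquad Q\in V,\quad X/5<B<X .
$$
These $R$ fill a ball of dimension $n+1$ whose radius is proportional to $X$.
So there are $\gg X^{n+1}$ of them with integer coefficients and $P\equiv\Pi_d\pmod q$.

Each such $P$ is irreducible. Indeed, a monic integer factor not vanishing at $B$ has all its roots non-zero and in the closed unit disc.
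By Kronecker's theorem these are roots of unity, which the choice of $V$ excludes.
Thus $B$ is a Salem number of degree $d$, and $F\subset\Per(B)$ by Lemma \ref{Str}.
\qed

\section{Four dimensional discretized rotation}

Akiyama and Hichri \cite[\S5]{AH} relate the expansion of one by large sextic Salem numbers to the integer sequences with
\begin{equation}
\label{Four}
0<k_{s+4}+c_1k_{s+3}+c_2k_{s+2}+c_1k_{s+1}+k_s\le1 .
\end{equation}
They conjectured that every such sequence is periodic when
\begin{equation}
\label{Range}
c_2>2|c_1|-2,\qquad c_2-2<c_1^2/4<4 ,
\end{equation}
that is, when the characteristic polynomial lies in $\QQ$.
In \S\ref{Proof2} we chose $\lambda_0$ so that the order of the rotation was coprime to the period of the forcing.
The opposite choice produces a resonance, and refutes the conjecture.
Unbounded orbits in dimension three, where $-1$ is a characteristic root, were found by Kirschenhofer, Peth\H{o} and Thuswaldner \cite{KPT}; see also \cite{KT}.

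\begin{prop}
\label{Counter}
Let $-1<c_1<0$ and $c_2=2$. Then (\ref{Range}) holds, but the solution of (\ref{Four}) with $k_{-4}=k_{-3}=k_{-2}=k_{-1}=0$ is unbounded. It is given by
$$
k_{4i}=k_{4i+1}=i+1,\qquad k_{4i+2}=k_{4i+3}=-(i+1)\qquad(i\ge-1).
$$
\end{prop}

\begin{proof}
Condition (\ref{Range}) is clear. For the displayed sequence, $b_s=k_s+k_{s-2}$ equals $1$ if $s\equiv0,1\pmod4$, and $0$ otherwise.
The middle term of (\ref{Four}) is $b_{s+4}+c_1b_{s+3}+b_{s+2}$, which equals $1$ or $1+c_1$.
So (\ref{Four}) holds, and an integer solution is determined by four consecutive terms.
\end{proof}

Here the characteristic polynomial is $(1+t^2)(1+c_1t+t^2)$.
These parameters form a null set, so the weaker conjecture of \cite{AH}, that the orbit of the origin is periodic for almost all $(c_1,c_2)$, is not affected and remains open.

\bigskip
\begin{center}
{\bf Appendix.}
\end{center}
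\medskip

We prove Corollary \ref{Char}. The implication (1)$\Rightarrow$(2) follows from \cite{Bertrand,Schmidt} in the Pisot case,
and from Theorem \ref{main}, applied to the relevant power of $\beta$, in the Salem case. The implication (2)$\Rightarrow$(3) is trivial.

For (3)$\Rightarrow$(1) we adapt Schmidt's argument. Let $B=\beta^m$ with $1/q\in\Per(B)$.
Put $x_i=T_B^i(1/q)$ and $d_B(1/q)=a_1a_2\dots$, so that
\begin{equation}
\label{Rem}
qx_i=B^i-q(a_1B^{i-1}+\dots+a_i).
\end{equation}
An equality $x_i=x_j$ with $i>j$ shows that $B$, and hence $\beta$, is an algebraic integer.
By (3) we may take $m$ so large that $|\beta'|^m>q+1$ for every conjugate $\beta'$ of $\beta$ with $|\beta'|>1$.

Let $B'$ be a conjugate of $B$ with $|B'|>1$. Then $|B'|>q+1$. For $|t|<1$ we have
$$
\frac1q-\sum_{i\ge1}a_it^i=(1-Bt)\sum_{i\ge0}x_it^i .
$$
Apply the embedding $B\mapsto B'$ to (\ref{Rem}) and divide by $qB'^{\,i}$.
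As the $x_i$ take finitely many values, it follows that the left side vanishes at $t=1/B'$.
At this point the sum on the right has modulus at least $1/q-1/(|B'|-1)>0$.
Hence $B'=B$, and $B$ is a Pisot or a Salem number.
\qed

\begin{thebibliography}{99}

\bibitem{AH}
S.~Akiyama and H.~Hichri, \emph{Periodic expansion of one by Salem numbers}, Ergodic Theory Dynam. Systems; arXiv:2206.06675.

\bibitem{Bertrand}
A.~Bertrand, \emph{D\'eveloppements en base de Pisot et r\'epartition modulo $1$}, C. R. Acad. Sci. Paris S\'er. A--B \textbf{285} (1977), A419--A421.

\bibitem{Boyd4}
D.~W.~Boyd, \emph{Salem numbers of degree four have periodic expansions}, Th\'eorie des nombres (Qu\'ebec, 1987), de Gruyter, Berlin, 1989, 57--64.

\bibitem{Boyd6}
D.~W.~Boyd, \emph{On the beta expansion for Salem numbers of degree $6$}, Math. Comp. \textbf{65} (1996), 861--875.

\bibitem{CGMM}
A.~Cima, A.~Gasull, V.~Ma\~nosa and F.~Ma\~nosas, \emph{On some rational piecewise linear rotations}, arXiv:2306.17543.

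\bibitem{HH}
K.~G.~Hare and H.~Hichri, \emph{The Parry order of Perron numbers}, arXiv:2603.19554.

\bibitem{HO}
K.~G.~Hare and L.~Orovec, \emph{Greedy beta-expansions for families of Salem numbers}, arXiv:2504.10787.

\bibitem{KPT}
P.~Kirschenhofer, A.~Peth\H{o} and J.~M.~Thuswaldner, \emph{On a family of three term nonlinear integer recurrences}, Int. J. Number Theory \textbf{4} (2008), 135--146.

\bibitem{KT}
P.~Kirschenhofer and J.~M.~Thuswaldner, \emph{Shift radix systems -- a survey}, arXiv:1312.0386.

\bibitem{Parry}
W.~Parry, \emph{On the $\beta$-expansions of real numbers}, Acta Math. Acad. Sci. Hungar. \textbf{11} (1960), 401--416.

\bibitem{PS}
A.~Perucca and P.~Sgobba, \emph{Kummer theory for number fields and the reductions of algebraic numbers}, Int. J. Number Theory \textbf{15} (2019), 1617--1633.

\bibitem{RV}
H.~Reeve-Black and F.~Vivaldi, \emph{Near-integrable behaviour in a family of discretised rotations}, Nonlinearity \textbf{26} (2013), 1227--1270.

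\bibitem{Renyi}
A.~R\'enyi, \emph{Representations for real numbers and their ergodic properties}, Acta Math. Acad. Sci. Hungar. \textbf{8} (1957), 477--493.

\bibitem{Schmidt}
K.~Schmidt, \emph{On periodic expansions of Pisot numbers and Salem numbers}, Bull. London Math. Soc. \textbf{12} (1980), 269--278.

\bibitem{Smyth}
C.~Smyth, \emph{Seventy years of Salem numbers}, Bull. London Math. Soc. \textbf{47} (2015), 379--395.

\bibitem{Vavra}
T.~V\'avra, \emph{Periodic representations in Salem bases}, arXiv:1812.08228.

\end{thebibliography}

\end{document}
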